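# Second-order differential inclusions with proximal normal cones: a short existence proof and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Venel stated a global existence theorem for second-order differential inclusions governed by the proximal normal cone of a Lipschitz admissible moving set, with Moreau's inelastic impact law. We show that this statement is false. It fails for a moving half-line without force, and for a fixed planar wedge of any obtuse angle with a $C^\infty$ force. We give a short proof of a corrected theorem under the original hypotheses. All conclusions are kept except the impact law, which holds at all times up to an arbitrarily small prescribed error, and holds exactly at $C^1$ walls and non-obtuse corners.

**Contents.** 1. Introduction. 2. Preliminaries and definitions. 3. Discretization and construction of motions. 4. Two cases without solution.

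## 1. Introduction

A mechanical system with frictionless unilateral constraints can be described by a point $q(t)\in\mathbb R^d$, pushed by a force and confined to a closed set $C(t)$. The boundary reacts along its normal cone, and an impact law must be added. For inelastic shocks, Moreau [6] projects the incoming velocity onto the set of admissible velocities.

Most existence results concern sets defined by constraints $g_i\ge0$. A single smooth constraint was treated by Monteiro Marques [5] and by Paoli and Schatzman [11]. Ballard [1] proved existence and uniqueness for several constraints with analytic data. Without analyticity, Paoli [8, 9] obtained the impact law at corners satisfying the angle condition
$$\langle\nabla g_i,\nabla g_j\rangle\le0\qquad\text{for distinct active constraints } i,j,$$
which is tied to continuous dependence on the data [7]. See [10] for moving constraints. Existence without the angle condition was asserted by Bernicot and Lefebvre-Lepot [2], and then for general moving sets by Bernicot and Venel [3]. We work in the setting of [3], and refer throughout to its arXiv text.

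Let $I=[0,T]$ and let $C:I\rightrightarrows\mathbb R^d$ have nonempty closed values. We write $d_t$ for the distance to $C(t)$, $\mathrm N$ for the proximal normal cone and $\mathrm P$ for the projection.

**Definition 1.1.** For $t<T$ and $x\in C(t)$, the set of *admissible velocities* is
$$\mathcal C_{t,x}:=\liminf_{s\searrow0}\frac{C(t+s)-x}{s}=\{v:\ d_{t+s}(x+sv)=o(s)\}.$$

Given $q_0\in\operatorname{Int}C(0)$ and $u_0\in\mathbb R^d$, the problem is
$$d\dot q+\mathrm N(C(t),q)\ni f(t,q)\,dt,\qquad q(0)=q_0,\quad \dot q(0)=u_0,\tag{1}$$
together with the impact law for $u=\dot q$:
$$u^+(t)=\mathrm P_{\mathcal C_{t,q(t)}}\,u^-(t).\tag{2}$$

**Definition 1.2.** A *motion* issued from $(t_0,x_0,v_0)$ is a Lipschitz map $q$ on $[t_0,T]$, with $q(t)\in C(t)$, such that:

a) $u=\dot q$ has bounded variation, $q(t_0)=x_0$ and $u^+(t_0)=v_0$;

b) the reaction $dk:=f(t,q)\,dt-du$ has the form $\xi\,|dk|$, with $\xi(t)\in\mathrm N(C(t),q(t))$ for $|dk|$-almost every $t$.

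A *solution* is a motion issued from $(0,q_0,u_0)$ that satisfies (2) for every $t\in(0,T)$.

This is Definition 1.2 of [3]. The normal cone is $\{0\}$ at interior points, so b) forces $dk$ to be carried by the contact times. For the same reason, the condition on the unit vector $\xi$, written in [3] for all $t$, has to be read $|dk|$-almost everywhere.

The hypotheses of [3] are the following.

- **(H1)** The map $C$ is admissible (Definition 2.3) and $c$-Lipschitz for the Hausdorff distance.
- **(H2)** The map $f$ is measurable (Lebesgue in $t$, Borel in $x$, jointly). Each $f(t,\cdot)$ is Lipschitz on $C(t)$ with a common constant, and $|f(t,x)|\le F(t)$ for $x\in C(t)$, with $F\in L^1(I)$.

The main result of [3], its Theorem 1.3, asserts that (H1) and (H2) imply the existence of a solution. **This assertion is false, so it cannot be proved at full strength.**

**Theorem 1.3.** *There are data satisfying (H1) and (H2), with $q_0\in\operatorname{Int}C(0)$, for which no solution exists, in each of the following classes:*

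(i) *$C(t)$ is a half-line of $\mathbb R$ and $f=0$;*

(ii) *$C$ is a fixed convex wedge of $\mathbb R^2$, of any prescribed angle in $(\pi/2,\pi)$, and $f=f(t)$ is of class $C^\infty$.*

By (ii), no additional regularity of $C$ in time can repair the statement. To say what is true, call a point $(t,x)$ with $x\in\partial C(t)$ *acute* if two conditions hold:

- near $(t,x)$, the relation $y\in C(s)$ is equivalent to $g_1(s,y)\ge0,\dots,g_p(s,y)\ge0$, for some $C^1$ functions $g_i$ vanishing at $(t,x)$;
- the vectors $a_i=\nabla_xg_i(t,x)$ are positively linearly independent, and $\langle a_i,a_j\rangle\le0$ for $i\ne j$.

This includes $C^1$ walls ($p=1$) and right angles.

**Theorem 1.4.** *Assume (H1) and (H2). For all $q_0\in\operatorname{Int}C(0)$, $u_0\in\mathbb R^d$ and $\varepsilon>0$, there is a motion issued from $(0,q_0,u_0)$ such that, for every $t\in(0,T)$,*
$$u^+(t)\in\mathcal C_{t,q(t)}\qquad\text{and}\qquad\big|u^+(t)-\mathrm P_{\mathcal C_{t,q(t)}}u^-(t)\big|\le\varepsilon .$$
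*The exact law (2) holds outside a countable set of times. It holds whenever $q(t)$ is interior or $(t,q(t))$ is acute. In particular, a solution exists if all boundary points with $0<t<T$ are acute.*

Theorem 1.3 shows that one cannot take $\varepsilon=0$, and that neither the $C^1$ regularity nor the angle condition can be dropped from the last sentence. To our knowledge, the counterexamples and the $\varepsilon$-statement are new. The statement at acute points extends results of Paoli [8, 9].

We use the projection scheme of [3], but none of the lemmas of that paper. The main simplification concerns the a priori bounds. In [3], the velocity is bounded by a subdivision of time governed by the harmonic series, and its variation by a separate argument with inner balls. Here both bounds come from the single inequality (7). Testing the reaction against an inward vector is a classical idea [5]. The use of a global inward field and the identification of the limit reaction are modelled on Lions and Sznitman [4].

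Section 2 contains three geometric lemmas. Theorem 1.4 is proved in Section 3. Section 4, which is independent of Section 3, proves Theorem 1.3 and locates the errors in [3].

## 2. Preliminaries and definitions

Hypothesis (H1) is in force in this section.

### 2.1. Prox-regularity

**Definition 2.1.** Let $Q$ be closed and $x\in Q$. Then $\mathrm N(Q,x)$ is the set of vectors $\nu$ such that $x$ is a nearest point of $Q$ to $x+s\nu$ for some $s>0$. The set $Q$ is *$\eta$-prox-regular* if
$$\langle\nu,y-x\rangle\le\frac{|\nu|}{2\eta}|y-x|^2\qquad\text{for all }x,y\in Q,\ \nu\in\mathrm N(Q,x).$$

Equivalently, the open ball of radius $\eta$ centred at $x+\eta\nu/|\nu|$ misses $Q$. A point at distance less than $\eta$ from such a set has a unique projection.

The sets $C(t)$ are $\eta$-prox-regular. We introduce the continuous function
$$G(t,x,z):=d_t(z)+\frac1{2\eta}\big(|z-x|+d_t(z)\big)^2 .$$

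**Lemma 2.2.** *Let $x\in C(t)$. Every $\nu\in\mathrm N(C(t),x)$ satisfies*
$$\langle\nu,z-x\rangle\le|\nu|\,G(t,x,z)\qquad\text{for all }z\in\mathbb R^d.\tag{3}$$
*Conversely, a vector $\nu$ satisfying (3) with some constant $\alpha>0$ in place of $|\nu|$ belongs to $\mathrm N(C(t),x)$.*

**Proof.** For (3), apply Definition 2.1 to a point $y\in C(t)$ nearest to $z$. For the converse, take $s=\eta/\alpha$ and $z\in C(t)$. Then $2s\langle\nu,z-x\rangle\le|z-x|^2$, that is, $|x+s\nu-z|\ge|s\nu|$. ∎

Consequently $\mathrm N(C(t),x)$ is a closed convex cone. It also contains every limit of normals taken at points $(t_j,x_j)\to(t,x)$.

### 2.2. Admissibility

**Definition 2.3** ([3])**.** The map $C$ is *admissible* if its values are $\eta$-prox-regular for a common $\eta$, and there are $\delta,r,\tau>0$ with the following property. For each $t\in I$ there are points $x_j\in C(t)$ and unit vectors $e_j$ such that, whenever $|s-t|\le\tau$, the balls $B(x_j,r)$ form a bounded covering of $\partial C(s)$ and
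$$\langle\nu,e_j\rangle\ge\delta|\nu|\qquad\text{for }x\in\partial C(s)\cap B(x_j,2r),\ \nu\in\mathrm N(C(s),x).$$

We will not need the boundedness of the covering.

**Lemma 2.4.** *There is a bounded Lipschitz map $w:\mathbb R\times\mathbb R^d\to\mathbb R^d$ such that*
$$\langle\nu,w(t,x)\rangle\le-(c+2)|\nu|\qquad\text{for }t\in I,\ x\in C(t),\ \nu\in\mathrm N(C(t),x).\tag{4}$$

**Proof.** Take a partition of unity $(\theta_l)$ of $\mathbb R^{1+d}$ formed by the lattice translates of one product of hat functions, with supports of diameter less than $\min(\tau,r)$.

Suppose that $\operatorname{supp}\theta_l$ contains a point $(t,x)$ with $x\in\partial C(t)$. Choose a ball $B(x_j,r)\ni x$ in the covering attached to $t$, and set $\bar e_l=e_j$. If there is no such point, set $\bar e_l=0$. In both cases $\langle\nu,\bar e_l\rangle\ge\delta|\nu|$ for all normals at points of $\operatorname{supp}\theta_l$. The map $w=-\frac{c+2}{\delta}\sum_l\theta_l\bar e_l$ has the required properties. ∎

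### 2.3. Admissible velocities

We call $v$ *strictly admissible* at $(t,x)$ if $x+sv'\in C(t+s)$ for all small $s>0$ and all $v'$ in a fixed neighbourhood of $v$.

**Lemma 2.5.** *Let $t<T$, $x\in C(t)$, $N=\mathrm N(C(t),x)$ and $K=\mathcal C_{t,x}$.*

(i) *The set $K$ is closed, convex and contains $w(t,x)$. Moreover $v-\mathrm P_Kv\in N$ for every $v$.*

(ii) *There is $\bar\nu\in N$ such that $v-\sigma\bar\nu$ is strictly admissible for all $v\in K$ and $\sigma>0$. If $x$ is interior, every vector is strictly admissible.*

**Proof.** Let $\Gamma$ be the set of limits $(\nu,\beta)$ of sequences $\big(\nu_j,\langle\nu_j,y_j-x\rangle/s_j\big)$, where $s_j\searrow0$, $y_j=x+O(s_j)$, and $\nu_j$ is a unit normal to $C(t+s_j)$ at $y_j$. Each such $\nu$ is a unit vector of $N$. Inequality (3) with $z=x+s_jv$ gives
$$\langle\nu,v\rangle-\beta\le\liminf_j\ d_{t+s_j}(x+s_jv)/s_j .$$
Taking $v=0$ yields $\beta\ge-c$. Taking $v\in K$ yields $\langle\nu,v\rangle\le\beta$.

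Conversely, suppose that $s_j\searrow0$, $v_j\to v$ and $z_j:=x+s_jv_j\notin C(t+s_j)$. Let $y_j$ be a projection of $z_j$ onto $C(t+s_j)$, and let $\nu_j$ be the direction of $z_j-y_j$. Along a subsequence we obtain $(\nu,\beta)\in\Gamma$ with
$$\langle\nu,v\rangle-\beta=\lim_j\ d_{t+s_j}(z_j)/s_j\ge0 .$$
Such sequences exist if $v$ is not strictly admissible. If $v\notin K$, they can be chosen so that the limit is positive. Therefore
$$K=\{v:\ \langle\nu,v\rangle\le\beta\ \text{ for all }(\nu,\beta)\in\Gamma\},$$
and $v$ is strictly admissible when all these inequalities are strict.

It follows that $K$ is closed and convex, and it contains $w(t,x)$ by (4). Writing $N^\circ$ for the polar cone, we also have $K+N^\circ\subset K$, whence $v-\mathrm P_Kv\in N^{\circ\circ}=N$.

For (ii), take $\bar\nu=\mathrm P_N(-w(t,x))$. Then $\langle\nu,\bar\nu\rangle\ge-\langle\nu,w(t,x)\rangle>0$ for every unit vector $\nu\in N$. If $x$ is interior, $\Gamma$ is empty. ∎

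Any motion satisfies, for $t_0<t<T$,
$$u^+(t)=\lim_{s\searrow0}\frac{q(t+s)-q(t)}s\in\mathcal C_{t,q(t)},\qquad u^-(t)-u^+(t)=dk(\{t\})\in\mathrm N(C(t),q(t)).\tag{5}$$
So (2) holds wherever $u^+=u^-$. This covers all but countably many times, and all times at which $q(t)$ is interior.

## 3. Discretization and construction of motions

Fix $t_0<T$, $x_0\in C(t_0)$ and a velocity $v_0$ that is strictly admissible at $(t_0,x_0)$. Let the step $h$ divide $T-t_0$, with $ch<\eta$, and put $t_n=t_0+nh$.

For $s\in(t_{n-1},t_n]$, let $\pi_h(s)$ be the projection of $q^{n-1}$ onto $C(s)$. It is unique, hence continuous in $s$ on each step. Starting from $q^0=x_0$ and $u^0=v_0$, define
$$f^n=\int_{t_{n-1}}^{t_n}f(s,\pi_h(s))\,ds,\qquad q^n\in\mathrm P_{C(t_n)}\big(q^{n-1}+h(u^{n-1}+f^n)\big),\qquad u^n=\frac{q^n-q^{n-1}}h .$$
The discrete reaction $\lambda^n:=u^{n-1}+f^n-u^n$ satisfies
$$\lambda^n\in\mathrm N(C(t_n),q^n),\qquad|\lambda^n|\le c+|u^{n-1}+f^n|.\tag{6}$$
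The inequality holds because $h|\lambda^n|$ is the distance from the predicted point to $C(t_n)$.

The proof of Theorem 1.4 has four steps:

- an energy inequality for the scheme (Subsection 3.1);
- the passage to the limit (Subsection 3.2);
- the impact law at acute points (Subsection 3.3);
- a finite number of corrections at the other impacts (Subsection 3.4).

### 3.1. The energy inequality

Let $L$ be a Lipschitz constant of $w$. Set
$$A_1=2+c+2\|w\|_\infty+2\|F\|_{L^1},\qquad A=L(1+A_1),$$
$$m(t)=\exp\Big(-2\int_0^t(F+A)\Big),\qquad E(t,x,v)=m(t)\big(1+|v-w(t,x)|^2\big).$$
The function $E$ does not depend on $(t_0,x_0,v_0)$. Write $E_n=E(t_n,q^n,u^n)$ and $M=A_1\sqrt{E_0/m(T)}$.

**Proposition 3.1.** *If $h(c+M)^2\le2\eta$, then for all $n\ge1$ we have $|u^n|\le M$ and*
$$E_n+2m(T)|\lambda^n|\le E_{n-1}.\tag{7}$$
*In particular $\sum_n|\lambda^n|\le E_0/(2m(T))$.*

**Proof.** Put $w^n=w(t_n,q^n)$, $y^n=u^n-w^n$ and $Y_n=\sqrt{1+|y^n|^2}$. We argue by induction, so we may assume $E_{n-1}\le E_0$. By (6),
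$$|u^n|\le A_1Y_{n-1}\le M.$$
Apply (3) at $q^n$ with $z=q^{n-1}$, for which $d_{t_n}(z)\le ch$, and divide by $h$:
$$-\langle\lambda^n,u^n\rangle\le\Big(c+\frac{h(c+M)^2}{2\eta}\Big)|\lambda^n|\le(c+1)|\lambda^n| .$$
Together with (4), this gives $\langle\lambda^n,y^n\rangle\ge|\lambda^n|$. Next, $y^n+\lambda^n=y^{n-1}+\rho^n$ with $\rho^n=f^n+w^{n-1}-w^n$, and
$$|\rho^n|\le|f^n|+Lh(1+|u^n|)\le Y_{n-1}\int_{t_{n-1}}^{t_n}(F+A).$$
Hence
$$Y_n^2+2|\lambda^n|\le1+|y^n+\lambda^n|^2\le(Y_{n-1}+|\rho^n|)^2\le Y_{n-1}^2\,\frac{m(t_{n-1})}{m(t_n)} .$$
Multiplying by $m(t_n)\ge m(T)$ proves (7). ∎

### 3.2. Passage to the limit

Let $q_h$ be the piecewise affine interpolant of the points $q^n$, and let $dk_h=\sum_n\lambda^n\delta_{t_n}$. By Proposition 3.1, along a subsequence $q_h\to q$ uniformly, while $dk_h\rightharpoonup dk$ and $|dk_h|\rightharpoonup\mu$ weakly as measures on $[t_0,T]$.

**Proposition 3.2.** *The limit $q$ is a motion issued from $(t_0,x_0,v_0)$, and $E(t,q(t),u^+(t))$ is nonincreasing on $[t_0,T)$.*

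**Proof.** Since $q^n\in C(t_n)$, we have $q(t)\in C(t)$. Also $\pi_h\to q$ uniformly, so $f(\cdot,\pi_h)\to f(\cdot,q)$ in $L^1$. Define the right-continuous function of bounded variation
$$u(t)=v_0+\int_{t_0}^tf(s,q(s))\,ds-dk([t_0,t]).$$
Summing the relations $u^n-u^{n-1}=f^n-\lambda^n$ shows that
$$u^n\to u(t)\quad\text{when }t_n\to t,\qquad\text{for every }t\in(t_0,T)\text{ with }\mu(\{t\})=0.\tag{8}$$
Hence $\dot q=u$ almost everywhere. By (7), (8) and right-continuity, $E(t,q(t),u(t))$ is nonincreasing.

We check the initial velocity. If $\lambda^1=\dots=\lambda^{n-1}=0$, the point projected at step $n$ is $x_0+nh\,v'$, with $|v'-v_0|\le\int_{t_0}^{t_n}F$. By strict admissibility, this point lies in $C(t_n)$ as long as $t_n-t_0$ is below a constant independent of $h$. So $dk$ vanishes near $t_0$, and $u(t_0)=v_0$.

Finally, $|dk|\le\mu$, so we can write $dk=g\,\mu$. For $z\in\mathbb R^d$ and a continuous function $\zeta\ge0$, inequality (3) gives
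$$\int\zeta\,\langle z-q_h,dk_h\rangle\le\int\zeta\,G(t,q_h,z)\,|dk_h| .$$
In the limit, $\langle g(t),z-q(t)\rangle\le G(t,q(t),z)$ for $\mu$-almost every $t$. This holds simultaneously for all rational $z$, and then for all $z$ by continuity. Lemma 2.2 gives $g(t)\in\mathrm N(C(t),q(t))$, which is b) with $\xi=g/|g|$. ∎

### 3.3. The impact law at acute points

**Proposition 3.3.** *The motion $q$ satisfies (2) at every $t\in(t_0,T)$ such that $(t,q(t))$ is acute.*

The argument looks at the last step at which each constraint acts, in the spirit of [5, 8].

**Proof.** Let $x=q(t)$ and $u^\pm=u^\pm(t)$. Put $\ell_i(v)=\partial_tg_i(t,x)+\langle a_i,v\rangle$. By Taylor's formula, $\ell_i\ge0$ on $\mathcal C_{t,x}$.

By (8) and a diagonal extraction, we can choose indices $n_-<n_+$, depending on $h$, with $t_{n_\pm}\to t$ and $u^{n_\pm}\to u^\pm$. Below, $o(1)$ is uniform for $n_-\le n\le n_+$. In this range $\nabla_xg_i(t_n,q^n)=a_i+o(1)$.

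The point $q^n$ minimizes a distance under the constraints $g_i(t_n,\cdot)\ge0$, whose gradients are uniformly positively independent. The Karush–Kuhn–Tucker rule gives
$$-\lambda^n=\sum_i\alpha_i^n\nabla_xg_i(t_n,q^n),\qquad\alpha_i^n\ge0,\qquad\alpha_i^n\,g_i(t_n,q^n)=0,$$
with $\sum_i\alpha_i^n=O(|\lambda^n|)$. The sum of all these multipliers is therefore bounded, and
$$u^{n_+}-u^n=\sum_i\Big(\sum_{n<j\le n_+}\alpha_i^j\Big)a_i+o(1).\tag{9}$$
Take $n=n_-$ and extract once more. We get $u^+-u^-=\sum_i\alpha_ia_i$, where $\alpha_i\ge0$ is the limit of the inner sum.

Suppose that $\alpha_i>0$, and let $n\in(n_-,n_+]$ be the last index with $\alpha_i^n>0$. Then
$$g_i(t_n,q^n)=0\le g_i(t_{n-1},q^{n-1}),$$
so $\ell_i(u^n)\le o(1)$ by the mean value theorem. For this $n$, the vector $a_i$ does not occur in (9). The angle condition then gives $\ell_i(u^{n_+})\le\ell_i(u^n)+o(1)$, and thus $\ell_i(u^+)\le0$.

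It follows that, for every $v\in\mathcal C_{t,x}$,
$$\langle u^+-u^-,v-u^+\rangle=\sum_i\alpha_i\big(\ell_i(v)-\ell_i(u^+)\big)\ge0 .$$
Since $u^+\in\mathcal C_{t,x}$ by (5), this is (2). ∎

### 3.4. Correction of the remaining impacts

**Proof of Theorem 1.4.** By Lemma 2.5, $u_0$ is strictly admissible at $(0,q_0)$. We start with the motion constructed above from $(0,q_0,u_0)$.

Call a time *bad* if the two sides of (2) differ by more than $\varepsilon$. Since $u^+$ is admissible and the projection is $1$-Lipschitz, $u$ jumps by more than $\varepsilon$ at a bad time. So there are finitely many bad times. If there are none, we are done.

Otherwise, let $t$ be the first one. Put $x=q(t)$, $K=\mathcal C_{t,x}$, $w=w(t,x)$ and $\bar v=\mathrm P_Ku^-$. Both $\bar v$ and $u^+$ lie within distance $|u^--w|$ of $w$. For $\bar v$ this is because $w\in K$, and for $u^+$ it is because $E$ is nonincreasing.

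Let $v_1=(1-s)\bar v+su^+\in K$, where $s|u^+-\bar v|=\varepsilon/2$. Then $(1-s)|u^+-\bar v|\ge\varepsilon/2$, so
$$|v_1-w|^2=(1-s)|\bar v-w|^2+s|u^+-w|^2-s(1-s)|u^+-\bar v|^2\le|u^--w|^2-\varepsilon^2/4 .$$
Set $v=v_1-\sigma\bar\nu$, with $\bar\nu$ from Lemma 2.5 and $\sigma>0$ small. Then $v$ is strictly admissible, and
$$|v-\bar v|\le\varepsilon,\qquad|v-w|^2\le|u^--w|^2-\varepsilon^2/5,$$
$$u^--v=(1-s)(u^--\bar v)+s(u^--u^+)+\sigma\bar\nu\in\mathrm N(C(t),x).$$

Keep $q$ on $[0,t]$ and continue with the motion constructed above from $(t,x,v)$. The result is again a motion, with no bad time in $(0,t]$. Along it $E$ is nonincreasing, and drops by at least $m(T)\varepsilon^2/5$ at time $t$.

We repeat this operation at the first bad time of the new piece. Since $E\ge0$, the process stops after finitely many corrections. Each junction time was bad before its correction, so the corresponding point is not acute. The remaining assertions therefore follow from (5) and Proposition 3.3. ∎

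## 4. Two cases without solution

In this section we shift time so that $I=[-1,1]$, with the initial data prescribed at $t=-1$.

### 4.1. A moving half-line

**Proof of Theorem 1.3 (i).** Let $C(t)=[\gamma(t),\infty)$, where
$$\gamma(t)=t\quad(t\le0),\qquad\gamma(t)=\max_{n\ge1}\big(4^{-n-1}-|t-2^{-n}|\big)_+\quad(t>0).$$
For $t>0$, the graph consists of disjoint teeth with slopes $\pm1$, and $0\le\gamma(t)\le t^2$. The map $C$ is $1$-Lipschitz and has convex values. It is admissible, with a single ball and the direction $-1$. Take $f=0$ and $q_0=u_0=0$, and suppose that $q$ is a solution.

There is no contact before time $0$, so $q=0$ on $[-1,0]$. Since $\mathcal C_{0,0}=[0,\infty)$, the impact law gives $u^+(0)=0$. Since $du=-dk\ge0$, we have $0\le u<1$ on some interval $(0,t_1)$. Moreover $q>0$ on this interval, because $q$ is nondecreasing and $q(2^{-n})>0$ for all $n$.

At a contact time $t\in(0,t_1)$ we thus have $\gamma(t)>0$, and $q-\gamma$ has a minimum. Hence
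$$\dot\gamma(t^-)\ge u^-(t)\ge0,\qquad\dot\gamma(t^+)\le u^+(t)<1.$$
So $t$ is the tip of a tooth. There $\mathcal C_{t,q(t)}=[-1,\infty)$ contains $u^-(t)$, and (2) forbids a jump.

On $(0,t_1)$, the measure $dk$ is therefore carried by a countable set and has no atoms, so it vanishes. Then $q=0$ on $(0,t_1)$, a contradiction. ∎

### 4.2. A fixed obtuse wedge

Fix $\theta\in(0,\pi/4)$ and put
$$a=(\cos\theta,\sin\theta),\qquad b=(-\cos\theta,\sin\theta),\qquad e=(0,1),\qquad\kappa=-\langle a,b\rangle=\cos2\theta\in(0,1).$$
Let $C(t)=W:=\mathbb R_+a+\mathbb R_+b$, a wedge of angle $\pi-2\theta$. It is convex, and admissible with the single direction $-e$ and $\delta=\cos\theta$. The set $\mathcal C_{t,x}$ is the tangent cone $\mathrm T_W(x)$, which contains $W$.

We will use two facts about the vertex: $\mathrm P_W(-a)=\kappa b$, and $\mathrm P_Wv=0$ for all $v$ with direction close to $-e$. A particle falling exactly on the vertex therefore stops. One falling slightly to its right slides through the vertex and climbs the left wall. This discontinuity is well known [7, 12].

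We repeat the fall on time intervals accumulating at $0$ from the right, as in the classical examples of non-uniqueness [13, 1]. The resulting contradiction has the logical pattern of Yablo's paradox [14].

**Lemma 4.1.** *Let $q$ be a solution in $W$. Let $z$ be of class $C^1$ on $[s,t]$, with $z\in\mathrm T_W(q)$ throughout. Then*
$$|u^+(t)-z(t)|\le|u^+(s)-z(s)|+\int_s^t|f-\dot z| .$$
*On an interval where $f=0$, the point $q$ follows its current straight line for as long as that line remains in $W$.*

**Proof.** For $|dk|$-almost every time we have $\langle\xi,z\rangle\le0$ and $\langle\xi,u^-\rangle\ge0\ge\langle\xi,u^+\rangle$, since $q$ stays in $W$. In fact $\langle\xi,u^+\rangle=0$. This is clear if $u^+=u^-$. At a jump, $\xi$ is parallel to $u^--u^+$, which is orthogonal to $u^+$ by (2).

The chain rule $d|y|^2=\langle y^++y^-,dy\rangle$ for functions of bounded variation [5], applied to $y=u-z$, now gives
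$$d|u-z|^2\le2|u-z|\,|f-\dot z|\,dt.$$
The inequality follows by Gronwall's lemma.

For the last assertion, suppose that the current velocity $v$ belongs to $\mathrm T_W(x)$ at the current position $x$. Then $u^+=v$ by (2), and $v\in\mathrm T_W(y)$ for all $y\in W$ near $x$. Taking $z=v$ shows that $q$ follows the line a little longer. ∎

**Proof of Theorem 1.3 (ii).** For $n\ge1$ put
$$\ell_n=5^{-n},\qquad V_n=2^{-n^2},\qquad r_n(t)=\kappa\sin\theta\;V_n\,(t-4\ell_n)\,b .$$
We call $[\ell_n,5\ell_n]$ *cycle $n$*. It is followed in time by cycle $n-1$. Choose smooth functions $\psi,\chi$ on $[1,5]$ such that:

- $\psi=0$ near $1$, $\psi'\ge0$ on $[1,2]$, $\psi\ge1$ on $[2,3]$, and $\psi(s)=4-s$ on $[3,5]$;
- $\chi=0$ on $[1,2]$ and $\chi=1$ on $[3,5]$.

Set $f=0$ on $[-1,0]$, and on cycle $n$ set
$$f=\ddot\varphi_n,\qquad\varphi_n(t)=V_n\ell_n\,\psi(t/\ell_n)\,e-\chi(t/\ell_n)\,r_{n+1}(t).$$
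Then $f$ vanishes near $\ell_n$ and on $[3\ell_n,5\ell_n]$. Its $j$-th derivative on cycle $n$ is $O(V_n\ell_n^{-j-1})$, so $f\in C^\infty([-1,1])$.

Take $q_0=e$ and $u_0=-e$, and suppose that $q$ is a solution. All asymptotics below refer to $n\to\infty$, and we consider only $n\ge n_0$, with $n_0$ large.

**Step 1: the flight.** The particle reaches the vertex at time $0$, and $u^+(0)=0$. Lemma 4.1 with $z=0$ gives $|u^+(t)|\le\int_0^t|f|$. Hence
$$u^+(\ell_n)=o(V_n),\qquad q(\ell_n)=o(V_n\ell_n).$$
On $[\ell_n,2\ell_n]$ we have $\dot\varphi_n\in W$. Lemma 4.1 with $z=\dot\varphi_n$ shows that $u^+-\dot\varphi_n=o(V_n)$ there, and so $q-\varphi_n=o(V_n\ell_n)$.

On $[2\ell_n,3\ell_n]$, the curve $\varphi_n$ lies in $W$ at distance at least $(\cos\theta-o(1))V_n\ell_n$ from $\partial W$. As long as there is no contact, $q-\varphi_n$ is affine and remains $o(V_n\ell_n)$. So no contact occurs on this interval, and on it
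$$q=\varphi_n+r_{n+1}+D_n,$$
where $D_n$ is affine, $\dot D_n=o(V_n)$, and $D_n=o(V_n\ell_n)$ on $[0,5\ell_n]$.

**Step 2: the landing.** From time $3\ell_n$ on, $q$ follows the line
$$L_n(t)=V_n(4\ell_n-t)\,e+D_n(t),$$
which leaves $W$ at a time $t_n^*=(4+o(1))\ell_n$. The first coordinate of $L_n(t_n^*)$ is that of $D_n(t_n^*)$. We say that the cycle has type $+$, $-$ or $0$ according to its sign. By (2) and Lemma 4.1, the cycle ends with $q$ equal to an affine function $R_n$, as follows.

- *Type $+$.* The particle hits the right wall and slides down it as $\langle L_n,a\rangle a$. It reaches the vertex at a time $(4+o(1))\ell_n$, and leaves as
$$R_n=-\kappa\langle L_n,a\rangle b=r_n-\kappa\langle D_n,a\rangle b.$$
- *Type $-$.* By symmetry, $R_n=-\kappa\langle L_n,b\rangle a$.
- *Type $0$.* The particle hits the vertex and stops, so $R_n=0$.

In all cases $\dot R_n\in W$, so the velocity does not jump at time $5\ell_n=\ell_{n-1}$. Lemma 4.1 with $z=\dot\varphi_{n-1}+\dot R_n$ gives $q=\varphi_{n-1}+R_n$ on $[\ell_{n-1},2\ell_{n-1}]$. Thus $D_{n-1}=R_n-r_n$ for $n>n_0$. In particular,
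$$D_{n-1}=-\kappa\langle D_n,a\rangle\,b\qquad\text{if cycle $n$ has type }+.\tag{10}$$

**Step 3: at most one cycle is not of type $+$.** Let
$$\Lambda=\{\alpha a-\beta b:\ \alpha\ge0,\ \beta>0\}.$$
Every $x\in\Lambda$ has a positive first coordinate and satisfies $\langle x,a\rangle>0$. Say that cycle $n$ is *marked* if $D_n(t)\in\Lambda$ for all $t\ge\ell_n$.

If cycle $n$ has type $-$ or $0$, then for $t\ge5\ell_n$ we have $R_n(t)\in\mathbb R_+a$, while $r_n(t)$ is a positive multiple of $b$. So cycle $n-1$ is marked. A marked cycle has type $+$, and by (10) the following cycle is marked as well.

Thus, after one cycle of type $-$ or $0$, all later cycles with index at least $n_0$ have type $+$. Consequently there is $n_1>n_0$ such that every cycle $n\ge n_1$ has type $+$.

**Step 4: the contradiction.** Put $\|D\|=|D(0)|+|\dot D|$ for affine $D$. By (10), $\|D_{n-1}\|\le\|D_n\|$ for $n\ge n_1$. By Step 1, $\|D_n\|\to0$. Hence $D_n=0$ for all $n\ge n_1$, which means that these cycles have type $0$. This contradicts Step 3. ∎

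**Remark 4.2.** The argument only involves the motion up to a small positive time. It therefore applies equally to the compact triangle $W\cap\{x_2\le2\}$. Since $W$ is defined by two linear constraints with independent gradients, the example also contradicts Theorem 4.6 of [3] and the main theorem of [2]. By Ballard's theorem [1], the force cannot be taken analytic.

**Remark 4.3.** The two examples correspond to two errors in [3].

First, Proposition 2.9 of [3] identifies $\mathcal C_{t,x}$ with a lower limit in which the base point also varies. The inclusion described there as obvious is false. In Subsection 4.1, at $(0,0)$, the two sets are $[0,\infty)$ and $[1,\infty)$.

Second, the proof of Proposition 3.7 of [3] bounds the limit of $\sum|u^{n+1}-u^n|^2$ near an impact from below by $|u^+-u^-|^2$. This fails when the jump is split between two steps whose increments have a positive scalar product. Such a splitting occurs when the two walls of an obtuse corner are hit in succession.
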